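# An explicit stopping rule for the Chow–Robbins game

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fair coin is tossed repeatedly, and the player may stop at any time and collect the proportion of heads. We give a five-term closed formula for the last time at which one should stop with a lead of $x$ heads. Its error is $O(x^{-3/2})$ tosses, whereas the best previous error was $O(1)$. Consequently the formula gives the exact integer threshold for almost every lead. For almost every real starting time it gives the optimal decision at all but finitely many positions, and for most large starting times it is exactly the optimal strategy. We also identify the error: at order $x^{-3/2}$ an explicit oscillating function appears, so the power expansion cannot be continued.

## 1. Introduction

Let $S$ be simple symmetric random walk. For $t>0$ and $x\in\mathbb R$ put
$$V(t,x)=\sup_\tau \mathbb E\,\frac{x+S_\tau}{t+\tau},\qquad g(t,x)=\frac xt ,$$
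where $\tau$ ranges over almost surely finite stopping times. The classical game starts at $(0,0)$ with a compulsory first toss, and $x$ is the lead of heads over tails.

By *the optimal rule* we mean stopping on first entering $\{V=g\}$. This set has the form $\{x>0,\ t\le T(x)\}$, or equivalently $\{x\ge\beta_t\}$. Solving the game means finding $T$.

Put
$$I_p(z)=\int_0^\infty v^pe^{zv-v^2/2}\,dv,$$
and let $\alpha=0.8399236757\ldots$ be the root of $\alpha=(1-\alpha^2)I_0(\alpha)$.

### Previous results

Chow and Robbins [2] and Dvoretzky [5] proved that an optimal rule exists. Shepp [10] and Walker [14] obtained $\beta_n\sim\alpha\sqrt n$. The correction $-1/2$ appears in Lai, Yao and AitSahlia [9].

Häggström and Wästlund [7] determined the optimal decision at all but seven positions with $n\le1000$. Christensen and Fischer [3] proved $\beta_t\le\alpha\sqrt t$, computed the rule for $n\le489241$, and asked whether the next correction has order $n^{-1/4}$. Elton [6] proved
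$$\beta_n=\alpha\sqrt n-\tfrac12-2\zeta(-\tfrac12)\sqrt{\alpha/\pi}\;n^{-1/4}+O(n^{-7/24}).$$

The best result to date is due to Vecer [13], who reduced this remainder to $O(n^{-1/2})$. That determines $T(x)$ up to $O(1)$. It therefore leaves the last stopping time undetermined for every lead beyond the range of computation.

### New results

Write $X=x+\frac12$, $\zeta_j=\zeta(\frac12-j)/\sqrt\pi$ and $R=I_{7/2}(\alpha)/I_{5/2}(\alpha)$. Define
$$\boxed{\ \mathcal T(x)=\frac{X^2}{\alpha^2}+\frac{4\zeta_1}{\alpha}X^{1/2}+\frac7{12}+a_3X^{-1/2}+\zeta_1^2X^{-1}\ }$$
where
$$a_3=\frac{\alpha\zeta_0}{6}+\frac{\zeta_2}{3\alpha}\,(9\alpha^2+19-8\alpha R).$$
Numerically,
$$\mathcal T\approx1.41749114\,X^2-0.558561\,X^{1/2}+0.583333-0.17641\,X^{-1/2}+0.013756\,X^{-1}.$$

Let $B_2(v)=v^2-v+\frac16$, let $\{v\}$ denote the fractional part, and define the continuous $1$-periodic function
$$\Psi(v)=\frac{\alpha^3}{2\sqrt\pi}\sum_{k\ge1}k^{-3/2}B_2\Big(\Big\{kv+\frac{k^2}{2\alpha^2}-\frac k2\Big\}\Big).$$

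**Theorem 1.** There is a constant $a_5$ such that, as $x\to\infty$ through the reals,
$$T(x)=\mathcal T(x)+\big(a_5+\Psi(X/\alpha^2)+o(1)\big)X^{-3/2}.$$
The bracket does not converge, even along the integers.

Since $T$ is monotone and $\mathcal T'(x)\asymp x$, inversion gives
$$\beta_n=\alpha\sqrt n-\frac12-\frac{2\zeta_1\sqrt\alpha}{n^{1/4}}-\frac{7\alpha}{24\,n^{1/2}}-\frac{a_3\sqrt\alpha}{2\,n^{3/4}}-\frac{\zeta_1^2}{2n}+O(n^{-5/4}).$$

The error in Theorem 1 is summable over the levels, and this leads to exact statements. The *explicit rule* is to stop if and only if $x>0$ and $t\le\mathcal T(x)$. The game started at $(t_0,x_0)$, with $t_0\ge0$, has positions $(t_0+n,x_0+d)$ with $n\ge1$, $|d|\le n$ and $n\equiv d\pmod 2$. Call a position an *error* if the explicit and optimal rules disagree there.

**Theorem 2.** Fix $x_0\in\mathbb R$.

(a) For every $t_0$ there are $O(D^{7/12})$ errors with $d\le D$. In particular, in the classical game the last toss at which one stops with lead $d$ is exactly
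$$d+2\Big\lfloor\frac{\mathcal T(d)-d}{2}\Big\rfloor \tag{1}$$
for all but $O(D^{7/12})$ of the leads $1\le d\le D$.

(b) For all $t_0$ outside a set $\mathcal E$ of Hausdorff dimension at most $2/3$, there are only finitely many errors.

(c) For all $t_0\in[N,N+1]$ outside a set of measure $O(N^{-1/4})$, there are no errors at all.

(d) The set of $t_0$ with infinitely many errors contains a dense $G_\delta$.

We do not prove that the classical game has only finitely many errors. Part (d) shows that this cannot follow from an argument valid for every starting time. It would follow if $(\mathcal T(d)-d)/2$ eventually stayed a large enough multiple of $d^{-3/2}$ away from the integers. We have not evaluated $a_5$ or the implied constants.

### A numerical check

This check is not used in the proofs. Formula (1) reproduces all 26 thresholds in the table of [7], including the seven settled in [3].

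The formula fitted to data in [3] has eight exceptions. At each of them the computed optimal decision at $(n,d)$ is to continue. Our formula has no fitted parameter and gets all eight right:

| $d$ | $n$ | $\mathcal T(d)$ | $d$ | $n$ | $\mathcal T(d)$ |
|---|---|---|---|---|---|
| 47 | 3195 | 3194.92 | 133 | 25257 | 25256.996 |
| 95 | 12923 | 12922.98 | 177 | 44653 | 44652.96 |
| 100 | 14312 | 14311.98 | 190 | 51434 | 51433.97 |
| 132 | 24880 | 24879.97 | 286 | 116342 | 116341.98 |

### Method

We observe the walk only when it reaches a new maximum. This first-passage structure is also used in [6, 13]. We then build an approximate value function from a harmonic function and a boundary layer whose source has all moments zero (Sections 3–4). The vanishing moments remove the long-range interaction between levels, apart from a lattice effect that produces $\Psi$ (Section 5).

The coefficients come from a Wiener–Hopf factor that restores the principle of smooth fit (Section 6). Extracting boundary corrections and zeta values from such factors is an idea familiar from Siegmund [11] and Chang and Peres [1].

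## 2. The chain of new maxima

By recurrence, replacing $x+S_\tau$ by its positive part does not change $V$. Hence $V$ is nonincreasing in $t$ and $tV$ is nondecreasing in $t$. In particular $V$ is continuous in $t$. Moreover
$$V-g=\sup_\tau\mathbb E\,\frac{tS_\tau-x\tau}{t(t+\tau)}$$
is nonincreasing in $x$. So the stopping set has the form stated above, with $T$ nondecreasing. Waiting for level $x+1$ shows that $T(x)<\infty$.

From [3] we use the bound $\beta_t\le\alpha\sqrt t$, that is,
$$T(x)\ge x^2/\alpha^2. \tag{2}$$
By the law of the iterated logarithm, the stopping set is reached almost surely. The positive part of the payoff is bounded, so the first entrance time is optimal by the standard theory.

Let $\Sigma_k=\sigma_1+\dots+\sigma_k$ be the first time $S$ hits $k$. The $\sigma_i$ are i.i.d. Put
$$Y_k=(t+\Sigma_k,\,x+k),\qquad \Lambda f(t,x)=\mathbb Ef(Y_1).$$
If $t>T(x)$, the optimal rule cannot stop before reaching level $x+1$, because $T$ is monotone. It therefore stops at one of the $Y_k$, and
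$$V=\max(g,\Lambda V).$$
By continuity, $\Lambda V=g$ at $t=T(x)$.

For $m\equiv k\pmod2$ we have $p_k(m):=\mathbb P(\Sigma_k=m)=\frac km2^{-m}\binom m{(m+k)/2}$. Consequently
$$p_k(m)\le Ckm^{-3/2},\qquad \mathbb P(\Sigma_k>m)\le Ckm^{-1/2},\qquad p_1(m)\sim\sqrt{2/\pi}\,m^{-3/2}. \tag{3}$$
The ratio $p_k(m+2)/p_k(m)$ equals $m(m+1)/((m+2)^2-k^2)$, so
$$|p_k(m+2)-p_k(m)|\le Ckm^{-5/2}\qquad\text{for }m\ge\max(2k,k^2/8). \tag{4}$$

Finally, $\mathbb Ee^{-v\Sigma_k}=e^{-k\theta(v)}$ for $\operatorname{Re}v\ge0$, where $\cosh\theta(v)=e^v$. Near $0$, the function $\theta$ is analytic in $\sqrt v$, and
$$\theta(v)=\sqrt{2v}\,\big(1+v/6+O(v^2)\big),\qquad e^{-k\theta(v)}=\sum_{i\ge0}c_i(k)v^{i/2}. \tag{5}$$
Here $c_0=1$, and $c_i$ is a polynomial of degree at most $i$.

## 3. Profiles with vanishing moments

Write $\hat\varphi(\xi)=\int e^{-\xi s}\varphi(s)\,ds$. Functions of $\xi$ act as Fourier multipliers along $\xi=i\omega$. Thus $\xi=\partial_s$, and $e^\xi$ is the shift $\varphi\mapsto\varphi(\cdot+1)$. Powers of $\xi$ take their principal values.

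Let $\mathcal D$ be the space of tempered distributions supported in $[0,\infty)$ such that $\hat\varphi(i\omega)$ is smooth, vanishes to infinite order at $0$, and satisfies
$$|\partial_\omega^j\hat\varphi(i\omega)|\le C_j(1+|\omega|)^{m-j}\qquad(j\ge0)$$
for some $m$. We then say that $\varphi$ has *order* $m$. We use three standard facts.

* Elements of $\mathcal D$ are smooth on $(0,\infty)$ and rapidly decreasing at infinity, with all derivatives. This follows by integration by parts.
* An element of order $-2$ is continuous on $\mathbb R$, so $\varphi(0+)=0$.
* $\mathcal D$ is preserved by any multiplier that is holomorphic on $\{\operatorname{Re}\xi\ge0\}\setminus\{0\}$, obeys estimates of the above type at infinity there, and has derivatives of at most polynomial growth at $0$. Supports are preserved by the Paley–Wiener theorem. Every power $\xi^a$ is such a multiplier.

A *profile* is a function $\rho\in C^\infty[-\frac12,\infty)$, rapidly decreasing with all derivatives, such that
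$$\rho(0)=0,\qquad \int_0^\infty s^j\rho(s)\,ds=0\quad(j\ge0).$$
Put $\rho^\circ=\rho\,1_{[0,\infty)}$, and write $\hat\rho$ for its transform. Then $\rho^\circ\in\mathcal D$ has order $-2$. At infinity, $\hat\rho-\rho'(0)\xi^{-2}$ obeys the estimates of order $-3$.

**Lemma 3.** Let $\Phi\in C^\infty[-\frac12,4]$ satisfy $\Phi(0)=\Phi(1)$ and $\int_0^1\Phi=0$. Then some profile $\rho$ satisfies $\sum_{k\ge0}\rho(s+k)=\Phi(s)$ on $[-\frac12,4]$.

*Proof.* Extend $\Phi$ smoothly to $[-\frac12,\infty)$ with rapid decrease, and put $\rho(s)=\Phi(s)-\Phi(s+1)$. The sum telescopes, and $\rho(0)=\int_0^\infty\rho=0$.

Adding to $\Phi$ a Schwartz function $\psi$ supported in $[4,\infty)$ changes the $j$th moment of $\rho$ by $\int(s^j-(s-1)^j)\psi$. For $j\ge1$ these polynomials form a basis of all polynomials. By Durán's theorem [4], a Schwartz function supported on a half-line can have any prescribed sequence of moments. So all remaining moments can be cancelled. ∎

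Put $b(v)=B_2(v/2)1_{[0,2)}(v)$.

**Lemma 4.** Let $\rho$ be a profile. Uniformly for $L\ge16$, $1\le k\le L$ and $s\ge k/4$,
$$\mathbb E\rho^\circ\Big(s-\frac{\Sigma_k}L\Big)=\sum_{i=0}^5\frac{c_i(k)}{L^{i/2}}(\xi^{i/2}\rho^\circ)(s)-\frac{\rho'(0)}L\,\mathbb E\,b(sL-\Sigma_k)+O\big(L^{-3}k^{-2}+L^{-7/2}k^{-1/2}\big).$$

*Proof.* Let $\chi$ be a smooth cutoff with small support, equal to $1$ near $0$. Split $\rho^\circ$ using the multipliers $\chi(\omega/L)$ and $1-\chi(\omega/L)$.

*Low frequencies.* The first part contributes
$$\frac1{2\pi}\int e^{i\omega s}\hat\rho(i\omega)\,\chi(\omega/L)\,e^{-k\theta(i\omega/L)}\,d\omega .$$
Put $r=\sqrt{|\omega|/L}$. Since $|e^{-\theta}|\le1$, the $j$th derivative of $e^{-k\theta(\pm ir^2)}$ in $r$ is $O(k^j)$. The remainder $\mathcal R$ after the terms $i\le5$ of (5) therefore satisfies
$$|\omega^j\partial_\omega^j\mathcal R|\le C_j(kr)^6(1+kr)^j\le C_j'\,k^{6+j/2}L^{-3}|\omega|^3(1+|\omega|)^{j/2}.$$
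The second inequality uses $k\le L$.

Integrate by parts 16 times. The flatness of $\hat\rho$ removes the singularity at $0$, so $\mathcal R$ contributes $O(s^{-16}k^{14}L^{-3})=O(L^{-3}k^{-2})$. The same integrations by parts show that removing $\chi$ from the six main terms costs $O(k^{-11}L^{-17})$.

*High frequencies.* As a function of $v$, the second part evaluated at $v/L$ has Fourier transform
$$L\hat\rho(iL\omega)(1-\chi(\omega))=-\frac{\rho'(0)}L\,\frac{1-\chi(\omega)}{\omega^2}+L^{-2}r_L(\omega).$$
Here $r_L$ and each of its derivatives are $O((1+|\omega|)^{-3})$, uniformly in $L$. So this part equals
$$L^{-1}\rho'(0)K(v)+O\big(L^{-2}(1+|v|)^{-3}\big),$$
where $K$ is the continuous, rapidly decreasing function with Fourier transform $-(1-\chi(\omega))/\omega^2$.

Write $sL=m_*+2\vartheta$, with $m_*\equiv k\pmod 2$ and $0\le\vartheta<1$. Use (4) for $m\ge sL/2$, and the decay of $K$ for the other $m$. This gives
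$$\mathbb EK(sL-\Sigma_k)=p_k(m_*)\sum_{j\in\mathbb Z}K(2\vartheta+2j)+O\big(k(kL)^{-5/2}\big).$$
By Poisson summation the sum equals
$$-\sum_{j\ne0}\frac{e^{2\pi ij\vartheta}}{2\pi^2j^2}=-B_2(\vartheta).$$
Also $p_k(m_*)B_2(\vartheta)=\mathbb E\,b(sL-\Sigma_k)$. By (3), the remaining term has expectation $O(L^{-2}k(kL)^{-3/2})$. ∎

## 4. An approximate solution

From now on $x$ is large. Put
$$L=\frac{2X}{\alpha^2},\qquad \varepsilon=\sqrt{2/L}=\alpha X^{-1/2}.$$
For constants $\gamma_1,\dots,\gamma_5$ to be chosen, define a trial boundary and a coordinate across it by
$$\tilde T(x)=\frac{X^2}{\alpha^2}+L\sum_{j=1}^5\gamma_j\varepsilon^j,\qquad s=s(t,x)=\frac{\tilde T(x)-t}{L}. \tag{6}$$

With $h(k)=1+k/X$ and $\delta(k)=k^2/(2X)+\sum_j\gamma_j\varepsilon^j\big(h(k)^{1-j/2}-1\big)$, we have
$$s_k:=s(t,x+k)=\frac{s+k+\delta(k)}{h(k)},\qquad \varepsilon(x+k)=\varepsilon\,h(k)^{-1/2}. \tag{7}$$
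Since $\delta(k)=k^2/(2X)+O(\varepsilon^3k)$, it follows that $s_k\ge k/4$ whenever $s\ge-\frac12$ and $k\ge1$. For bounded $s$ we also have $s_1=s+1+O(\varepsilon^2)$.

### The harmonic part

For $p\ge0$ and $t>x>0$, let
$$H_p(t,x)=\int_0^\infty v^pe^{vx}(\cosh v)^{-t}\,dv.$$
The function $H_0$ is the lattice form of Shepp's integral used in [13]. Since $\mathbb E(\cosh v)^{-\sigma_1}=e^{-v}$, we have $\Lambda H_p=H_p$.

Put $u=t^{-1/2}$ and $z=x/\sqrt t$. Laplace's method gives a full expansion in powers of $u^2$, with analytic coefficients and uniformly for bounded $z$:
$$H_p\sim u^{p+1}\Big(I_p(z)+\frac{u^2}{12}I_{p+4}(z)+\cdots\Big).$$

Let $A=1-\alpha^2$. For constants $w_0,\dots,w_5$ to be chosen, set
$$H=AH_0+\sum_{j=0}^5w_jH_{2+j/2},\qquad F=g-H.$$
With $f(z)=z-AI_0(z)$,
$$F=uf(z)-u^3\Big[\frac A{12}I_4(z)+\sum_jw_ju^{j/2}I_{2+j/2}(z)\Big]+\cdots. \tag{8}$$
The omitted terms are $O(u^5)$, and $w_j$ first enters them at order $u^{5+j/2}$.

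We have $I_p'=I_{p+1}$, $I_1=zI_0+1$, and $I_{p+1}=zI_p+pI_{p-1}$ for $p>0$. The numbers $J_p=AI_p(\alpha)$ are therefore
$$J_0=\alpha,\quad J_1=1,\quad J_2=2\alpha,\quad J_3=2\alpha^2+2,\quad J_4=2\alpha^3+8\alpha,\quad J_5=2\alpha^4+16\alpha^2+8. \tag{9}$$
In particular $f(\alpha)=f'(\alpha)=0$ and $f''(\alpha)=-2\alpha$. Also $f''<0$ everywhere.

For bounded $s$,
$$u=\frac{\varepsilon^2}\alpha\big(1+O(\varepsilon^2)\big),\qquad \frac{z-\alpha}u=x-\alpha\sqrt t=s-\frac12-\sum_j\gamma_j\varepsilon^j+O(\varepsilon^2).$$
Substituting in (8) gives $F=\sum_{j=0}^5\varepsilon^{6+j}F_j(s)+O(\varepsilon^{12})$, with polynomials
$$
\begin{aligned}
F_0&=-\alpha^{-2}(s-\tfrac12)^2-\alpha^{-3}\big(J_4/12+w_0I_2(\alpha)\big),\\
F_j&=2\alpha^{-2}\gamma_j(s-\tfrac12)-\alpha^{-3-j/2}I_{2+j/2}(\alpha)\,w_j+F_j^*\qquad(j\ge1).
\end{aligned}\tag{10}
$$
Here $F_j^*$ depends only on the parameters of index less than $j$.

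### The boundary layer

For profiles $\rho_0,\dots,\rho_5$ to be chosen, set
$$\rho(t,x)=\sum_{j=0}^5\varepsilon^{6+j}\rho_j(s),\qquad \rho^\circ=\rho\,1_{s\ge0},\qquad Z=\sum_{k\ge0}\Lambda^k\rho^\circ,\qquad \tilde V=H+Z.$$
The series converges because $\rho^\circ=O(x^{-3})$. We have the exact identity $\tilde V-\Lambda\tilde V=\rho^\circ$.

To describe the lattice effect, put
$$\ell(x)=L^{-1}\sum_j\varepsilon^{6+j}\rho_j'(0),\qquad \mu(t,x)=-\ell(x)\,b\big(\tilde T(x)-t\big),\qquad U=\sum_{k\ge1}\Lambda^k\mu .$$

**Proposition 5.** The constants and profiles can be chosen so that, uniformly for $-\frac12\le s\le4$,
$$\Lambda\tilde V=g-\rho+U+O(x^{-6}). \tag{11}$$
With this choice $\ell(x)\sim\alpha^6x^{-4}$, and
$$\rho=\ell(x)\big(\tilde T(x)-t\big)\big(1+O(\varepsilon)\big)\qquad(-\tfrac12\le s\le3), \tag{12}$$
$$F=-\alpha t^{-3/2}\big(B_2(s)+o(1)\big)\qquad(s\text{ bounded}). \tag{13}$$

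*Proof.* Write $L_k$ and $\varepsilon_k$ for the values of $L$ and $\varepsilon$ at level $x+k$. For $k\ge1$ put
$$\Pi_k=\sum_{i,j=0}^5c_i(k)L_k^{-i/2}\varepsilon_k^{6+j}\,(\xi^{i/2}\rho_j^\circ)(s_k).$$
Since $k\le L_k$ and $s_k\ge k/4$, Lemma 4 gives
$$\Lambda^k\rho^\circ=\Pi_k+\Lambda^k\mu+O\big((x+k)^{-6}k^{-2}+(x+k)^{-13/2}k^{-1/2}\big).$$
These errors sum to $O(x^{-6})$. So (11) follows once we arrange that
$$\rho+\sum_{k\ge1}\Pi_k=F+O(\varepsilon^{12}). \tag{14}$$

By (7) and $1/X=\varepsilon^2/\alpha^2$, each $\varepsilon^{-6}\Pi_k$ is a smooth function of $(\varepsilon,s)\in[0,\varepsilon_0]\times[-\frac12,4]$. Each of its derivatives is bounded by a polynomial in $k$ times a rapidly decreasing function of $s_k\ge k/4$. The sum over $k$ is therefore smooth and may be expanded term by term. The left side of (14) becomes
$$\sum_{j=0}^5\varepsilon^{6+j}\Big(\sum_{k\ge0}\rho_j(s+k)+G_j(s)\Big)+O(\varepsilon^{12}).$$
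Here $G_0=0$, and $G_j$ is smooth and depends only on the $\rho_i$ and $\gamma_i$ with $i<j$.

Now proceed by induction on $j$. By (10) we can choose $\gamma_j$ so that $F_j-G_j$ takes equal values at $0$ and $1$. For $j=0$ this is automatic. Next choose $w_j$ so that $\int_0^1(F_j-G_j)=0$. Lemma 3 then supplies $\rho_j$. This proves (14).

At the first step we get $F_0=-\alpha^{-2}B_2$, so $\rho_0(s)=F_0(s)-F_0(s+1)=2s/\alpha^2$ for $s\le3$. Together with $\rho_j(0)=0$, this gives the remaining assertions. ∎

## 5. Comparison with the true solution

For any starting point with $s\ge-\frac12$, (3) and $s_k\ge k/4$ give
$$\sum_{k\ge1}\mathbb P\big(|t+\Sigma_k-\tilde T(x+k)|\le2\big)\le C\sum_{k\ge1}k^{-1/2}(x+k)^{-3/2}\le\frac Cx. \tag{15}$$
Hence $U=O(x^{-5})$ at such points. By (11),
$$\tilde V=g-\rho\,1_{s<0}+U+O(x^{-6})\qquad(-\tfrac12\le s\le3). \tag{16}$$

Let $\nu=\min\{k\ge1:s(Y_k)\ge0\}$. It is finite almost surely, by the law of the iterated logarithm. Both $V$ and $\tilde V$ are bounded on $\{s\le3\}$, which justifies the optional stopping below.

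**Lemma 6.** Uniformly for $s\le3$, we have $V-\tilde V=O(x^{-5})$.

*Proof.* We first show that
$$\tilde V\ge g-Cx^{-5}\qquad(s\le3). \tag{17}$$
For $s\ge-\frac12$ this follows from (12) and (16).

Suppose $s<-\frac12$. Then $Z(t,x)=\mathbb EZ(Y_\nu)$ and $0\le s(Y_\nu)\le1+o(1)$. Use (16) and (13) at $Y_\nu$, together with $B_2\le\frac16$ on $[0,1]$. This gives
$$Z(t,x)\ge-\big(\alpha/6+o(1)\big)t^{-3/2}.$$

On the other hand $H-g\ge\frac\alpha2t^{-3/2}$. Indeed, (8) and $f''<0$ give
$$H-g\ge t^{-3/2}\big(c(\alpha\sqrt t-x)^2-C\big)$$
with $c>0$. This suffices when $s\le-K$, for a large constant $K$. For $-K\le s\le-\frac12$, use (13) and $B_2(s)\ge\frac{11}{12}$. Thus $\tilde V>g$ for $s<-\frac12$, and (17) is proved.

By (2), the chain has $s<1$ until the optimal rule stops. It therefore stays in $\{s\le3\}$ up to and including that moment. In this region $\rho^\circ\ge0$ by (12), so the stopped process $\tilde V(Y_k)$ is a supermartingale. With (17) this gives $V\le\tilde V+Cx^{-5}$.

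Conversely, if $0\le s\le3$, then $V\ge g\ge\tilde V-Cx^{-5}$ by (16). If $s<0$, then
$$V\ge\mathbb Eg(Y_\nu)\ge\mathbb E\tilde V(Y_\nu)-Cx^{-5}=\tilde V-Cx^{-5}.\qquad∎$$

For $|s|\le\frac12$, (11) and Lemma 6 give
$$\Lambda V-g=-\rho+U+\Lambda(V-\tilde V)+O(x^{-6})=-\rho+O(x^{-5}). \tag{18}$$
Comparing signs by means of (12), we obtain
$$T(x)-\tilde T(x)=O(1/x). \tag{19}$$
A cancellation between $U$ and $\Lambda(V-\tilde V)$ gives more.

**Proposition 7.** $T(x)=\tilde T(x)+\big(\Psi(X/\alpha^2)+o(1)\big)X^{-3/2}$.

*Proof.* Start the chain at $Y_0=(T(x),x)$. Then
$$\Lambda V(Y_0)=\mathbb E\Big[g(Y_\nu)+(V-g)(Y_\nu)+\sum_{1\le k<\nu}(V-\Lambda V)(Y_k)\Big].$$
A term after the first, at level $y$, vanishes unless its time coordinate lies between $T(y)$ and $\tilde T(y)$. In that case it is at most $|\Lambda V-g|=O(y^{-5})$, by (18) and (19). So (15) gives
$$\Lambda V(Y_0)=\mathbb Eg(Y_\nu)+O(x^{-6}).$$

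By (16),
$$\Lambda\tilde V(Y_0)=\mathbb E\tilde V(Y_\nu)=\mathbb Eg(Y_\nu)+\mathbb EU(Y_\nu)+O(x^{-6}).$$
Since $\mu$ vanishes where $s<0$, the strong Markov property gives
$$U(Y_0)=\mathbb E\mu(Y_\nu)+\mathbb EU(Y_\nu).$$
Insert these three identities in (18), whose left side vanishes at $Y_0$. The result is $\rho(Y_0)=\mathbb E\mu(Y_\nu)+O(x^{-6})$.

Write $\tilde T(x+k)-T(x)=m_k+2\vartheta_k$, with $m_k\equiv k\pmod2$ and $0\le\vartheta_k<1$. Put $\pi_k=\mathbb P(\nu\ge k,\ \Sigma_k=m_k)$. By (12),
$$T(x)-\tilde T(x)=\big(1+O(\varepsilon)\big)\sum_{k\ge1}\frac{\ell(x+k)}{\ell(x)}B_2(\vartheta_k)\,\pi_k+O(x^{-2}). \tag{20}$$
Note that $m_k\asymp k(x+k)$, and that $\nu>j$ implies $\Sigma_j>jL/2$.

*Fixed $k$.* We have $m_k\sim kL$ and $\ell(x+k)/\ell(x)\to1$. Also
$$\vartheta_k\equiv \frac{kX}{\alpha^2}+\frac{k^2}{2\alpha^2}-\frac k2+o(1)\pmod1 .$$
Fix $a>0$. For large $x$, the event $\{\Sigma_k=m_k,\ \Sigma_k-\sigma_1\le a\}$ implies $\nu\ge k$. Its probability is
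$$\big(\sqrt{2/\pi}+o(1)\big)\,m_k^{-3/2}\,\mathbb P(\Sigma_{k-1}\le a).$$
On the rest of the event defining $\pi_k$, either $\sigma_1\ge m_k/2$ or $L/2<\sigma_1<m_k/2$. By (3), these cases have total probability at most
$$Cm_k^{-3/2}\big(\mathbb P(\Sigma_{k-1}>a)+kL^{-1/2}\big).$$
Letting $x\to\infty$ and then $a\to\infty$, we get
$$\pi_k\sim\sqrt{2/\pi}\,(kL)^{-3/2}=\frac{\alpha^3}{2\sqrt\pi}\,(kX)^{-3/2}.$$

*Large $k$.* Fix $J$. If $\nu>J$, then either $\sigma_1>JL/4$, or both $\sigma_1>L/2$ and $\Sigma_J-\sigma_1>JL/4$. Hence
$$\limsup_{x\to\infty}x^{1/2}\,\mathbb P(\nu>J)\le CJ^{-1/2}.$$
For $k>J$, on $\{\Sigma_k=m_k\}$ one of $\Sigma_J$ and $\Sigma_k-\Sigma_J$ is at least $m_k/2$. Independence and (3) give
$$\pi_k\le Cm_k^{-3/2}\big(J+k\,\mathbb P(\nu>J)\big).$$
For $K>J$ it follows that
$$\limsup_{x\to\infty}x^{3/2}\sum_{k>K}\pi_k\le C\big(JK^{-1/2}+J^{-1/2}\big).$$
Let $K\to\infty$ and then $J\to\infty$. The ratios $\ell(x+k)/\ell(x)$ are bounded, so we may pass to the limit term by term in (20). ∎

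## 6. The coefficients

**Proposition 8.** $\tilde T(x)=\mathcal T(x)+a_5X^{-3/2}$ for some constant $a_5$.

By (6), it suffices to prove $\tilde T=\mathcal T+O(\varepsilon^3)$. We do this by eliminating the profiles from (14). All series in this section are formal Taylor series, and identities between them are understood coefficient by coefficient.

### 6.1 Local form of (14)

Fix a base level $x$, with its values of $L$ and $\varepsilon$. Give the point
$$\big(\tilde T(x)+L(n-s),\ x+n\big)$$
the affine coordinates $(n,s)$. In these coordinates put
$$\xi=\partial_s=-L\partial_t,\qquad \kappa=\partial_n,\qquad q=\kappa+\xi=\partial_x .$$

Let $\mathbf F$ and $\mathbf r$ be the Taylor series in $\varepsilon$ of $\varepsilon^{-6}F$ and $\varepsilon^{-6}\rho^\circ$. The coefficients of $\mathbf F$ are polynomials in $(n,s)$. By (7), $\mathbf r$ is obtained by expanding
$$\hat{\mathbf r}(n,\xi)=e^{\xi\delta(n)}\sum_j\varepsilon^jh(n)^{-2-j/2}\,\hat\rho_j\big(h(n)\xi\big).$$
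Its coefficients are polynomials in $n$ with values in $\mathcal D$. Since $\delta(n)=O(\varepsilon^2)$ and $\delta(0)=0$, we have:

$(*)$ The coefficients of $\varepsilon^0,\dots,\varepsilon^3$ in $\mathbf r$ have order $-1$. At $n=0$, all coefficients have order $-2$.

Put
$$\Theta=\theta(\varepsilon^2\xi/2)=\varepsilon\xi^{1/2}+\tfrac1{12}\varepsilon^3\xi^{3/2}+O(\varepsilon^5),\qquad W=\kappa+\xi-\Theta.$$
The definition of $\Pi_k$ can be written as
$$\Pi_k(t,y)=\sum_{i\le5}c_i(k)(-\partial_t)^{i/2}\rho^\circ(t,y+k).$$
Raising the level by $k$ at fixed time sends $(n,s)$ to $(n+k,s+k)$. So the Taylor series of $\varepsilon^{-6}\Pi_k$ is $e^{kW}\mathbf r$, modulo $\varepsilon^6$. Apply (14) at level $x+n$ and expand term by term as before. This gives
$$\sum_{k\ge0}e^{kW}\mathbf r=\mathbf F\pmod{\varepsilon^6},\qquad 0<s<3. \tag{21}$$

We treat operators as power series in $\varepsilon$ and $\kappa$ whose coefficients are functions of $\xi$. They act on polynomials in $n$, so only finitely many terms contribute at each order in $\varepsilon$.

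### 6.2 An operator that restores smooth fit

With $\psi(\xi)=e^\xi/(e^\xi-1)$, let
$$\lambda(\xi)=\log\frac{e^W-1}{e^\xi-1}=\sum_{m\ge1}\frac{(\kappa-\Theta)^m}{m!}\,\psi^{(m-1)}(\xi).$$
Each coefficient is holomorphic off $(-\infty,0]\cup2\pi i\mathbb Z$. Near the cut $(-\infty,0]$ it decays exponentially as $\operatorname{Re}\xi\to-\infty$.

For $0<r<2\pi$, let $\mathcal H_r$ be the positively oriented boundary of the $r$-neighbourhood of the cut. Define
$$\lambda_+(\xi)=\frac1{2\pi i}\int_{\mathcal H_r}\frac{\lambda(\eta)}{\eta-\xi}\,d\eta\quad(\xi\text{ inside}),\qquad
\lambda_-(\xi)=\frac1{2\pi i}\int_{\mathcal H_r}\frac{\lambda(\eta)}{\xi-\eta}\,d\eta\quad(\xi\text{ outside}).$$
These do not depend on the admissible $r$. By Cauchy's formula, $\lambda=\lambda_++\lambda_-$ where both are defined. Three choices of $r$ give the bounds we need.

* With $r=2$: $\lambda_+$ is bounded within distance $1$ of the cut.
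* With $r=\frac12$: $\lambda_-^{(j)}(\xi)=O(|\xi|^{-1-j})$ at distance at least $1$ from the cut.
* With $r=|\xi|/2$: each derivative of $\lambda_-$ grows at most polynomially as $\xi\to0$ in $\operatorname{Re}\xi\ge0$.

Thus $\lambda_-$ preserves $\mathcal D$ and lowers orders by one.

Define
$$M=\frac{e^W-1}{\xi}\,e^{-\lambda_-}=\frac{e^\xi-1}{\xi}\,e^{\lambda_+}.$$
The first expression is holomorphic off the cut, and the second is holomorphic near it. So every coefficient of $M$ is entire. By the bounds above, each is at most $C(1+|\xi|)^Ce^{\max(\operatorname{Re}\xi,0)}$ in modulus.

By the Paley–Wiener–Schwartz theorem, each coefficient acts as $\varphi\mapsto\langle m,\varphi(s+\cdot)\rangle$ for a distribution $m$ supported in $[0,1]$. In particular, $M$ acts on polynomials through its Taylor series at $\xi=0$.

**Lemma 9.** At $(n,s)=(0,0)$ we have $M\mathbf F=O(\varepsilon^4)$ and $qM\mathbf F=O(\varepsilon^5)$.

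*Proof.* By telescoping,
$$M\sum_{k<K}e^{kW}\mathbf r=(e^{KW}-1)\,\xi^{-1}e^{-\lambda_-}\mathbf r.$$
The coefficients of the term containing $e^{KW}$ are finite sums of polynomials in $K$ and $n$ times $\varphi(s+K)$, with $\varphi\in\mathcal D$. They tend to zero as $K\to\infty$. Hence (21) and the support property of $M$ give
$$M\mathbf F=-\xi^{-1}e^{-\lambda_-}\mathbf r\pmod{\varepsilon^6},\qquad0<s<2.$$
By $(*)$, the coefficients on the right have order $-2$ through $\varepsilon^3$. They therefore vanish as $s\downarrow0$. This is the first assertion.

At $\varepsilon=0$ the function $\lambda$ is single-valued, and $\lambda_-$ is its principal part at $0$, namely $\log(1+\kappa/\xi)$. Therefore
$$q\,\xi^{-1}e^{-\lambda_-}=1+\varepsilon N,$$
where $N$ lowers orders by one. So $qM\mathbf F=-\mathbf r-\varepsilon N\mathbf r$ modulo $\varepsilon^6$ on $0<s<2$. At $n=0$, the coefficients on the right have order $-2$ through $\varepsilon^4$, again by $(*)$. Let $s\downarrow0$. ∎

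### 6.3 The Taylor series of $M$

Riemann's contour formula is
$$\frac1{2\pi i}\int_{\mathcal H_r}\frac{\eta^{c-1}}{e^{-\eta}-1}\,d\eta=\frac{\zeta(c)}{\Gamma(1-c)}.$$
Integrating by parts $m-1$ times gives
$$\frac1{2\pi i}\int_{\mathcal H_r}\eta^{-c-1}\psi^{(m-1)}(\eta)\,d\eta=-\frac{\zeta(1-m-c)}{\Gamma(1+c)}.$$
Consequently a monomial $\xi^a$ in $(-\Theta)^l/l!$, with $l\ge1$, contributes to $\lambda_+$ a constant plus
$$-\sum_{i+j\ge1}\frac{\zeta(1+a-l-i-j)}{i!\,\Gamma(1+j-a)}\,\kappa^i\xi^j. \tag{22}$$
The terms with $l=0$ give $M|_{\varepsilon=0}=(e^q-1)/q$, whose logarithm is $q/2+q^2/24+O(q^4)$.

The table lists all monomials through $\varepsilon^4$, with their contributions from (22).

| $l$ | monomial | degree 1 in $(\kappa,\xi)$ | degree 2 |
|---|---|---|---|
| 1 | $-\varepsilon\xi^{1/2}$ | $\varepsilon\zeta_1(\kappa+2\xi)$ | $\varepsilon\zeta_2(\frac12\kappa^2+2\kappa\xi+\frac43\xi^2)$ |
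| 2 | $\frac12\varepsilon^2\xi$ | $\frac1{24}\varepsilon^2\xi$ | $0$ |
| 1 | $-\frac1{12}\varepsilon^3\xi^{3/2}$ | $\frac1{12}\varepsilon^3\zeta_0(\xi-\frac12\kappa)$ | $O(\varepsilon^3)$ |
| 3 | $-\frac16\varepsilon^3\xi^{3/2}$ | $\frac16\varepsilon^3\zeta_2(\xi-\frac12\kappa)$ | $O(\varepsilon^3)$ |
| 2, 4 | multiples of $\varepsilon^4\xi^2$ | $0$ | $O(\varepsilon^4)$ |

Substitute $\kappa=q-\xi$, and put $\zeta_*=\zeta_0/12+\zeta_2/6$. Up to an invertible scalar factor,
$$M=e^{d_1q+d_2\xi}\,(1+\mathcal Q+\cdots),$$
where
$$d_1=\tfrac12+\zeta_1\varepsilon-\tfrac12\zeta_*\varepsilon^3,\qquad d_2=\zeta_1\varepsilon+\tfrac1{24}\varepsilon^2+\tfrac32\zeta_*\varepsilon^3,$$
$$\mathcal Q=\tfrac1{24}q^2+\varepsilon\zeta_2\big(\tfrac12q^2+q\xi-\tfrac16\xi^2\big).$$
The omitted terms are $O(\varepsilon^5)$ in degree 1, $O(\varepsilon^3)$ in degree 2, $O(\varepsilon)$ in degree 3, and $O(1)$ in higher degrees.

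By (8), a derivative of $\mathbf F$ of order $j\ge2$ is $O(\varepsilon^{2j-4})$. The omitted terms therefore contribute $O(\varepsilon^3)$ to $M\mathbf F$ and $O(\varepsilon^5)$ to $qM\mathbf F$.

The exponential factor is the translation to the point
$$x_1=x+d_1,\qquad t_1=\tilde T(x)-Ld_2 .$$
So Lemma 9 gives, at $(t_1,x_1)$,
$$(1+\mathcal Q)F=O(\varepsilon^9),\qquad (1+\mathcal Q)\,qF=O(\varepsilon^{11}). \tag{23}$$

### 6.4 Solving (23)

Let $u$ and $z=\alpha+y$ now denote the values at $(t_1,x_1)$. Since $\alpha\sqrt{t_1}=X+O(\varepsilon)$ and $x_1=X+O(\varepsilon)$, we have
$$y=O(\varepsilon^3),\qquad \varepsilon^2=\alpha u\big(1+O(\varepsilon^3)\big),\qquad L=\frac2{\alpha u}\big(1+O(\varepsilon^3)\big).$$
In the second equation of (23), every term except $u^2f'(z)$ is $O(u^4)$. Hence in fact $y=O(u^2)$, and so $uf(z)=O(u^5)$.

For any smooth function $G$,
$$q\big(u^pG(z)\big)=u^{p+1}G',\qquad \xi\big(u^pG(z)\big)=\tfrac L2u^{p+2}(pG+zG').$$
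With relative error $O(\varepsilon^3)$, this gives the following values.

| | $q^2$ | $q\xi$ | $\xi^2$ |
|---|---|---|---|
| applied to $uf(z)$ | $-J_2u^3$ | $-J_2u^3$ | $-J_2u^3$ |
| applied to $u^2f'(z)$ | $-J_3u^4$ | $-(J_3+6)u^4$ | $-(J_3+14)u^4$ |

The action of $\mathcal Q$ on the other terms of (8) is absorbed by the errors in (23). Writing $I_p=I_p(\alpha)$, the two equations become
$$\frac{J_4}{12}+\frac{J_2}{24}+w_0I_2+w_1u^{1/2}I_{5/2}+w_2uI_3+\frac43\zeta_2J_2\,\varepsilon=O(\varepsilon^3),$$
$$\frac{J_2y}{u^2}+\frac{J_5}{12}+\frac{J_3}{24}+w_0I_3+w_1u^{1/2}I_{7/2}+w_2uI_4+\zeta_2\,\frac{4J_3+11}3\,\varepsilon=O(\varepsilon^3).$$

The first equation gives
$$w_0I_2=-\frac{J_4}{12}-\frac{J_2}{24},\qquad w_1I_{5/2}=-\frac43\zeta_2J_2\sqrt\alpha,\qquad w_2=0.$$
Substitute these in the second. By (9), $J_5-J_3J_4/J_2=6\alpha^2$. Also $J_2y/u^2=x_1^2-\alpha^2t_1+O(u^2)$. We obtain
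$$t_1=\frac{x_1^2}{\alpha^2}+\frac12+\frac{\zeta_2}{3\alpha^2}(8\alpha^2+19-8\alpha R)\,\varepsilon+O(\varepsilon^3).$$

Finally, $X/\alpha^2=\varepsilon^{-2}=L/2$, so
$$\frac{x_1^2}{\alpha^2}=\frac{X^2}{\alpha^2}+\frac{2\zeta_1}\varepsilon-\zeta_*\varepsilon+\frac{\zeta_1^2\varepsilon^2}{\alpha^2}+O(\varepsilon^3),\qquad Ld_2=\frac{2\zeta_1}\varepsilon+\frac1{12}+3\zeta_*\varepsilon .$$
Since $\tilde T=t_1+Ld_2$,
$$\tilde T=\frac{X^2}{\alpha^2}+\frac{4\zeta_1}\varepsilon+\frac7{12}+\Big[\frac{\zeta_0}6+\frac{\zeta_2}{3\alpha^2}(9\alpha^2+19-8\alpha R)\Big]\varepsilon+\frac{\zeta_1^2}{\alpha^2}\varepsilon^2+O(\varepsilon^3).$$
With $\varepsilon=\alpha X^{-1/2}$, this is $\mathcal T+O(\varepsilon^3)$. Proposition 8 is proved. ∎

## 7. Proofs of the theorems

**Lemma 10.** For every $x_0$, the function $\Psi$ is nonconstant on the closure $\Gamma\subset\mathbb R/\mathbb Z$ of $\{(x_0+\frac12+d)/\alpha^2:d\ge1\}$.

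*Proof.* Insert the Fourier series of $B_2(\{v\})$ in the definition of $\Psi$. The Fourier coefficients $\Psi_n$ satisfy $\Psi_1\ne0$ and, for $n\ne0$,
$$|\Psi_n|\le|\Psi_1|\,|n|^{-3/2}\sum_{j\mid n}j^{-1/2}\le4|\Psi_1|\,|n|^{-5/4}.$$
If $\alpha^{-2}$ is irrational, then $\Gamma$ is the whole circle and we are done.

Otherwise $\Gamma$ is a coset $v_0+r^{-1}\mathbb Z$, where $r$ is the denominator of $\alpha^{-2}=1.417491\ldots$. Since $0<\alpha^{-2}-\frac{17}{12}<\frac1{1200}$, we have $r>100$. If $\Psi$ were constant on $\Gamma$, then
$$\sum_{n\equiv1\ (\mathrm{mod}\ r)}\Psi_ne^{2\pi inv_0}=0.$$
But the terms with $n\ne1$ have total modulus at most $8\zeta(\frac54)100^{-5/4}|\Psi_1|$, which is less than $|\Psi_1|$. ∎

**Proof of Theorem 1.** Combine Propositions 7 and 8 with Lemma 10. ∎

**Proof of Theorem 2.** There are no errors at levels $x\le0$, and each positive level has finitely many. Put
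$$\phi(d)=\frac{\mathcal T(x_0+d)-d}{2}.$$
By Theorem 1, a large level $x=x_0+d$ contains at most one error. It contains one only if
$$\operatorname{dist}\big(\phi(d)-t_0/2,\ \mathbb Z\big)\le Cx^{-3/2}. \tag{24}$$

(a) We use the third-derivative case of the theorem of Huxley and Sargos [8]. If $|G'''|\asymp\lambda$ on $[D,2D]$ and $0<\delta\le\frac14$, then the number of integers $d\in[D,2D]$ with $\operatorname{dist}(G(d),\mathbb Z)<\delta$ is
$$O\big(D\lambda^{1/6}+D\delta^{1/3}+(\delta/\lambda)^{1/3}+1\big).$$
Take $G=\phi-t_0/2$. Since $\zeta_1\neq0$, we have $\lambda\asymp D^{-5/2}$, and by (24) we may take $\delta\asymp D^{-3/2}$. The bound is then $O(D^{7/12})$. Sum over dyadic ranges.

(b) Within any unit interval, the $t_0$ satisfying (24) are covered by $O(1)$ intervals of length $O(x^{-3/2})$. The series $\sum_d d^{-3c/2}$ converges for every $c>\frac23$. So the set of $t_0$ satisfying (24) infinitely often has Hausdorff dimension at most $\frac23$.

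(c) An error at a time $t\ge N$ requires $\max(T(x),\mathcal T(x))\ge N$, and hence $x\ge c\sqrt N$ for large $N$. Over these levels, the intervals in (b) have total length $O(N^{-1/4})$.

(d) Van der Corput's third-derivative test [12, Theorem 5.11] states that if $|G'''|\asymp\lambda$ on an interval of length at most $D$, then $\sum e^{2\pi iG(d)}$ over that interval is $O(D\lambda^{1/6}+D^{1/2}\lambda^{-1/6})$. Apply it to $G(d)=j\phi(d)+j'd/\alpha^2$, for fixed integers $j\ne0$ and $j'$. On subintervals of $[D,2D]$ the bound is $O(D^{11/12})$. By Weyl's criterion, the pairs
$$\big((x_0+\tfrac12+d)/\alpha^2,\ \phi(d)\big)$$
are equidistributed in $\Gamma\times\mathbb R/\mathbb Z$.

By Lemma 10, $|a_5+\Psi|$ is bounded away from zero on a nonempty open subset of $\Gamma$. Theorem 1 then shows that, for every $D$, the numbers $\phi(d)$ with $d\ge D$ and $T(x_0+d)\ne\mathcal T(x_0+d)$ are dense modulo $1$.

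Let $O_D$ be the set of $t_0>0$ for which some position with $d\ge D$ has its time coordinate strictly between $T(x_0+d)$ and $\mathcal T(x_0+d)$. This set is open, and the preceding paragraph shows that it is dense. By Baire's theorem, $\bigcap_DO_D$ is a dense $G_\delta$. Each of its points has infinitely many errors. ∎
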